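\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Semisimplicity of weighted convolution algebras]{Semisimplicity of
weighted convolution algebras on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a locally compact group, and suppose that the weighted space
$L^p(G,w)$ is an algebra under convolution. Must it be semisimple?
We prove that its radical contains no non-zero integrable function.
In particular, every Beurling algebra $L^1(G,w)$ with $w\ge1$ is semisimple,
whatever the group and whether or not $w$ is symmetric.
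On connected linear Lie groups, the restriction $w\ge1$ can be removed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $G$ be a locally compact group with a left Haar measure, and let
$1\le p<\infty$. By a \emph{weight} we mean a Borel function
$w:G\to(0,\infty)$. We write
\[
L^p(G,w):=\bigl\{f:G\to\CC \text{ measurable}:~\|f\|_{p,w}:=\|fw\|_p<\infty\bigr\},
\]
and we denote by $q\in(1,\infty]$ the index conjugate to $p$.
We say that $L^p(G,w)$ is an \emph{algebra} if there is a constant $C$
such that, for all $f,g\in L^p(G,w)$, the integral
\[
(f*g)(x):=\int_G f(y)g(y^{-1}x)\,dy
\]
converges absolutely almost everywhere and
$\|f*g\|_{p,w}\le C\|f\|_{p,w}\|g\|_{p,w}$.

The basic examples are the \emph{Beurling algebras} $L^1(G,w)$, where $w$
is continuous and $w(xy)\le w(x)w(y)$. The condition $w\ge1$ is often
included in the definition, as in \cite{RS00}. We shall state it
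explicitly whenever it is assumed.
For $p>1$, the usual examples come from the condition
$w^{-q}*w^{-q}\le Cw^{-q}$. Morneau-Gu\'erin and Ransford \cite{MR26}
have recently shown that this condition misses some algebras even when
$G=\ZZ$. A general structure theory therefore has to start from the
algebra property alone.

The first question in such a theory is whether these algebras are
semisimple, that is, whether the Jacobson radical $\rad L^p(G,w)$ is zero.
For Beurling algebras, the question appears in the memoir of Dales and
Lau \cite{DL05}; see also \cite{DJ18}. The published results that we know
of are collected in the following theorem.

\begin{theorem}\label{T:known}
A Beurling algebra $L^1(G,w)$ is semisimple in each of the following cases:
\begin{enumerate}[\normalfont(i)]
\item $w$ is symmetric, i.e., $w(x^{-1})=w(x)$ for all $x\in G$;
\item $G$ is maximally almost periodic.
\end{enumerate}
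\end{theorem}

For this, see \cite[Theorem~7.13]{DL05}, and \cite{BD02} for abelian
groups. The algebras with $p>1$ are studied in \cite{Ku08} and \cite{KM12}.

Theorem~\ref{T:known} leaves out some very natural examples, such as
$G=\mathrm{SL}_3(\RR)$ with $w(x)=\|x\|$. The difficulty is that, when $w$
is not symmetric, the algebra need not be stable under the involution of
$L^1(G)$. Thus one cannot multiply an element of the radical by its
adjoint, which is how the semisimplicity of $L^1(G)$ is proved.
Our main result avoids this difficulty. It makes no assumption on the
group or on the weight.

\begin{theorem}\label{T:main}
Let $G$ be a locally compact group, let $1\le p<\infty$, and let $w$ be a
weight such that $L^p(G,w)$ is an algebra. Then
\[
\bigl(\rad L^p(G,w)\bigr)\cap L^1(G)=\{0\}.
\]
\end{theorem}

By a \emph{positive character} of $G$ we mean a continuous homomorphism
from $G$ into the multiplicative group $(0,\infty)$.

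\begin{corollary}\label{C:main}
Suppose that $L^p(G,w)$ is an algebra, and that $\chi/w\in L^q(G)$ for
some positive character $\chi$. Then $L^p(G,w)$ is semisimple.
In particular, on every locally compact group, every Beurling algebra with
$w\ge1$ is semisimple.
\end{corollary}

In \S\ref{S:Lie} we deduce that, on a connected linear Lie group, all
Beurling algebras are semisimple, with no lower bound on the weight.

These results fall short of a complete answer to the question of Dales and
Lau. On some non-amenable groups there are submultiplicative weights that
dominate no positive character, and for these we obtain only
Theorem~\ref{T:main}; see \S\ref{S:open}. Nor do we solve the problem,
raised in \cite{MR26}, of characterizing the weights that give algebras.

When $G$ is discrete and $w\ge1$, the last assertion of
Corollary~\ref{C:main} can also be deduced from the fact that the trace of
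a finite von Neumann algebra vanishes on quasinilpotent elements.
A general group has no such trace. We use instead the subharmonicity of
the spectral radius. The idea of combining this with Liouville's theorem
to study the radical is due to Aupetit and Zem\'anek (see \cite{Au91}), and
Lemma~\ref{L:Liouville} below is a variant of their argument, close to
the one in \cite{Au82}. What we add is its application along a scale of
algebras joining $L^p(G,w)$ to $L^1(G)$.

Three standard facts will be needed. We write $r(a)$ for the spectral
radius of an element $a$ of a Banach algebra. First, the radical is a
two-sided ideal, and $r(a)=0$ for all $a$ in the radical. Second, by
Vesentini's theorem \cite{Ve68}, the function $t\mapsto r(a+tb)$ is
subharmonic on $\CC$ for all $a,b$. Third, by Liouville's theorem, a
subharmonic function on $\CC$ that is bounded above is constant.
Proofs may be found in \cite{Au91} and \cite{Ra95}.

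%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof strategy}\label{S:strategy}

In this section and the next, $G,p,w$ are as in Theorem~\ref{T:main}.
Multiplying $w$ by a constant, we may suppose that $\|\cdot\|_{p,w}$ is
submultiplicative. We set
\[
A:=L^p(G,w),\qquad B:=A\cap L^1(G),\qquad J:=(\rad A)\cap L^1(G).
\]
Then $B$ is a Banach algebra for the norm
$\|f\|_B:=\max\{\|f\|_1,\|f\|_{p,w}\}$, and $J$ is a two-sided ideal of
$B$. We have to show that $J=\{0\}$.

\subsection{Preliminary remarks}\label{S:prelim}

Let $\Delta$ be the modular function of $G$. The algebra $L^1(G)$ has the
isometric involution
\[
f^*(x):=\Delta(x)^{-1}\overline{f(x^{-1})}.
\]
The left regular representation, given by $\lambda(f)\xi:=f*\xi$, is a
contractive and injective $*$-representation of $L^1(G)$ on $L^2(G)$.

Although $B$ need not be stable under the involution, it has a large
subspace that is. For $n\ge1$, let
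\[
E_n:=\bigl\{x\in G:~1/n\le w(x)\le n \text{~and~} 1/n\le w(x^{-1})\le n\bigr\}.
\]
These are symmetric Borel sets that increase to $G$. Let $D$ be the space
of bounded Borel functions that vanish outside $K\cap E_n$ for some
compact set $K$ and some $n$. Then $D\subset B$. Since $\Delta^{-1}$ is
bounded on compact sets, $h\in D$ implies that $h^*\in D$. Finally, by
dominated convergence, $D$ is dense both in $L^1(G)$ and in $L^2(G)$.

\subsection{The separation lemma}

Given $f\in J$, we cannot form $f*f^*$ within $A$. We can, however, form
$f*h^*$, where $h\in D$ approximates $f$. This product lies in $J$, and
it is close to the self-adjoint function $h*h^*$. The closeness is only in
the norm of $L^1(G)$, because we have no control over $\|h^*\|_{p,w}$.
So we need to know that $J$ stays away from the self-adjoint elements
of $B$ even in this weaker norm. We call this statement the separation
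lemma.

\begin{lemma}\label{L:sep}
Let $k\in B$ with $k^*=k$, and let $b\in J$. Then
\[
\|\lambda(k)\|\le\|k-b\|_1.
\]
\end{lemma}

\subsection{Deduction of the main result}

\begin{proof}[Proof of Theorem~\ref{T:main} (assuming Lemma~\ref{L:sep})]
Let $f\in J$ and $h\in D$. As $h$ and $h^*$ both belong to $B$, we have
$k:=h*h^*\in B$ and $b:=f*h^*\in J$. Also $k^*=k$. By the $C^*$-identity
and Lemma~\ref{L:sep},
\[
\|\lambda(h)\|^2=\|\lambda(k)\|\le\|(h-f)*h^*\|_1\le\|h-f\|_1\|h\|_1.
\]
Now let $h\to f$ in $L^1(G)$. The right-hand side tends to zero, and the
left-hand side tends to $\|\lambda(f)\|^2$. Hence $\lambda(f)=0$, and so
$f=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Since $(\chi f)*(\chi g)=\chi\cdot(f*g)$, the map $f\mapsto\chi f$ is an
isometric algebra isomorphism of $L^p(G,w)$ onto $L^p(G,w/\chi)$. We may
therefore suppose that $\chi=1$. H\"older's inequality then gives
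$\|f\|_1\le\|f\|_{p,w}\|1/w\|_q$. Thus every element of $L^p(G,w)$ is
integrable, and Theorem~\ref{T:main} shows that the radical is zero.
The last assertion is the case $p=1$, $q=\infty$, $\chi=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the separation lemma}\label{S:proof}

We shall construct algebras $A_s~(0<s<1)$ that interpolate between
$L^1(G)$ and $A$, and then prove three facts about the spectral radius
$r_s$ of $A_s$. It is almost bounded by the $L^1$-norm when $s$ is small.
It is unchanged by adding elements of $J$. On self-adjoint elements, it
dominates the operator norm on $L^2(G)$.

\subsection{Construction of $A_s$}

For $0<s<1$, define $p_s\in[1,p]$ by
\[
\frac1{p_s}:=1-s+\frac sp,
\]
and set
\[
A_s:=L^{p_s}(G,w^s),\qquad \|f\|_{(s)}:=\|fw^s\|_{p_s}.
\]
For measurable $u,v\ge0$, H\"older's inequality with exponents $1/(1-s)$
and $p/s$ gives
\begin{equation}\label{E:Holder}
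\|u^{1-s}v^s\|_{(s)}=\|u^{1-s}(vw)^s\|_{p_s}\le\|u\|_1^{1-s}\|v\|_{p,w}^s.
\end{equation}
Taking $u=v=|f|$, we see that $B\subset A_s$, with
\begin{equation}\label{E:interp}
\|f\|_{(s)}\le\|f\|_1^{1-s}\|f\|_{p,w}^s\qquad(f\in B).
\end{equation}

\begin{lemma}\label{L:algebra}
The space $A_s$ is a Banach algebra under convolution.
\end{lemma}

\begin{proof}
Let $f_1,f_2\in A_s$ have norm one. For $j=1,2$, put
\[
u_j:=(|f_j|w^s)^{p_s}\quad\text{and}\quad v_j:=u_j^{1/p}/w.
\]
Then $\|u_j\|_1=\|v_j\|_{p,w}=1$, and
\[
u_j^{1-s}v_j^s=u_j^{1/p_s}w^{-s}=|f_j|.
\]
Applying H\"older's inequality to the convolution integral, we obtain the
pointwise bound
\[
|f_1|*|f_2|\le(u_1*u_2)^{1-s}(v_1*v_2)^s.
\]
Hence, by \eqref{E:Holder},
\[
\bigl\||f_1|*|f_2|\bigr\|_{(s)}\le\|u_1*u_2\|_1^{1-s}\|v_1*v_2\|_{p,w}^s\le1.
\]
Thus convolution converges absolutely almost everywhere on $A_s$, and the
norm is submultiplicative. Associativity follows from Fubini's theorem,
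which applies because each element of $A_s$ vanishes almost everywhere
outside a $\sigma$-compact set.
\end{proof}

We write $f^n$ for the $n$-th convolution power of $f$, and
\[
r_s(f):=\lim_{n\to\infty}\|f^n\|_{(s)}^{1/n}\qquad(f\in A_s).
\]

\subsection{Upper estimate for $r_s$}

\begin{proposition}\label{P:upper}
We have $r_s(f)\le\|f\|_1^{1-s}\|f\|_{p,w}^s$ for all $f\in B$.
Moreover, $r_s(b)=0$ for all $b\in J$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{E:interp}, as
$r_s(f)\le\|f\|_{(s)}$. For the second, apply \eqref{E:interp} to $b^n$.
This gives
\[
\|b^n\|_{(s)}^{1/n}\le\|b\|_1^{1-s}\bigl(\|b^n\|_{p,w}^{1/n}\bigr)^s.
\]
The right-hand side tends to zero, because $b\in\rad A$ and $s>0$.
\end{proof}

\subsection{Invariance of $r_s$}

\begin{proposition}\label{P:inv}
If $a\in B$ and $b\in J$, then $r_s(a+b)=r_s(a)$.
\end{proposition}

This is not automatic, since we do not yet know that $J$ is contained in
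the radical of $A_s$, or even in that of $B$. It is a consequence of the
following general lemma.

\begin{lemma}\label{L:Liouville}
Let $\pi:\mathcal B\to\mathcal C$ be a homomorphism of Banach algebras.
Let $\mathcal J$ be an ideal of $\mathcal B$ such that $r(\pi(c))=0$ for
all $c\in\mathcal J$. Then
\[
r(\pi(a+b))=r(\pi(a))\qquad(a\in\mathcal B,~b\in\mathcal J).
\]
\end{lemma}

\begin{proof}
Adjoin identities to $\mathcal B$ and $\mathcal C$, and extend $\pi$ by
setting $\pi(1):=1$. This changes no spectral radius, and $\mathcal J$
remains an ideal.

Let $z,t\in\CC$ with $|z|>\|a\|$. Then $z-a$ is invertible, and
$c:=(z-a)^{-1}b$ belongs to $\mathcal J$. We have
\[
z-\pi(a)-t\pi(b)=\pi(z-a)\bigl(1-t\pi(c)\bigr).
\]
The first factor on the right is invertible because $z-a$ is, and the
second because $r(\pi(c))=0$. Therefore $z$ is not in the spectrum of
$\pi(a)+t\pi(b)$. This proves that
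\[
r\bigl(\pi(a)+t\pi(b)\bigr)\le\|a\|\qquad(t\in\CC).
\]
By Vesentini's theorem, the left-hand side is a subharmonic function of
$t$. By Liouville's theorem, it is constant. Now compare its values at
$t=0$ and $t=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:inv}]
Apply Lemma~\ref{L:Liouville} to the inclusion $B\to A_s$ and the ideal
$J$. The hypothesis of the lemma holds by Proposition~\ref{P:upper}.
\end{proof}

\subsection{Lower estimate for $r_s$}

\begin{proposition}\label{P:lower}
If $k\in B$ and $k^*=k$, then $r_s(k)\ge\|\lambda(k)\|$.
\end{proposition}

\begin{proof}
Let $\xi\in D$ with $\|\xi\|_2=1$. The operator $\lambda(k)$ is
self-adjoint, so the spectral theorem and Jensen's inequality give
\[
\|\lambda(k)\xi\|_2^{2n}
=\langle\lambda(k)^2\xi,\xi\rangle^n
\le\langle\lambda(k)^{2n}\xi,\xi\rangle
=\int_G(k^{2n}*\xi)\,\overline{\xi}
\qquad(n\ge1).
\]
Let $q_s\in(1,\infty]$ be the index conjugate to $p_s$. By H\"older's
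inequality and Lemma~\ref{L:algebra},
\[
\int_G(k^{2n}*\xi)\,\overline{\xi}
\le\|k^{2n}*\xi\|_{(s)}\|\xi w^{-s}\|_{q_s}
\le\|k^{2n}\|_{(s)}\|\xi\|_{(s)}\|\xi w^{-s}\|_{q_s}.
\]
The last two factors do not depend on $n$, and they are finite because
$\xi\in D$. Taking $(2n)$-th roots and letting $n\to\infty$, we obtain
$\|\lambda(k)\xi\|_2\le r_s(k)$. As $D$ is dense in $L^2(G)$, the result
follows.
\end{proof}

\subsection{Conclusion of the proof of Lemma~\ref{L:sep}}

Let $k\in B$ with $k^*=k$, and let $b\in J$. For $0<s<1$,
Propositions~\ref{P:lower}, \ref{P:inv} and \ref{P:upper}, used in that
order, yield
\[
\|\lambda(k)\|\le r_s(k)=r_s(k-b)\le\|k-b\|_1^{1-s}\|k-b\|_{p,w}^s.
\]
Letting $s\to0$, we obtain $\|\lambda(k)\|\le\|k-b\|_1$. This proves
Lemma~\ref{L:sep}, and hence Theorem~\ref{T:main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks}\label{S:conclusion}

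\subsection{Arbitrary weights on connected Lie groups}\label{S:Lie}

For a large class of non-amenable groups, the hypothesis of
Corollary~\ref{C:main} holds automatically when $p=1$.

\begin{theorem}\label{T:Lie}
Let $G$ be a connected Lie group having a Levi subgroup with finite
centre. Then every Beurling algebra $L^1(G,w)$ is semisimple.
\end{theorem}

Connected semisimple linear groups have finite centre, so this covers
all connected Lie subgroups of $\mathrm{GL}_n(\CC)$. We refer to
\cite{Kn02} for this fact and for the structure theory used below.

\begin{proof}
By Corollary~\ref{C:main}, it suffices to find a positive character
$\chi$ of $G$ such that $w/\chi$ is bounded below. Let $R$ be the solvable
radical of $G$, and let $S$ be a Levi subgroup with finite centre. Then
$G=RS$. The group $R\cap S$ is discrete and normal in the connected Lie
group $S$, hence central, and hence finite.

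Let $X$ be the set of continuous homomorphisms $\alpha:R\to\RR$ such that
$\alpha\le\log w$ on $R$. We first show that $X\ne\emptyset$, by an
argument of White \cite{Wh91}. For $x,y\in R$, set
$\phi_x(y):=\log w(xy)-\log w(y)$. Then
\[
-\log w(x^{-1})\le\phi_x\le\log w(x)
\quad\text{and}\quad
\phi_{xx'}(y)=\phi_x(x'y)+\phi_{x'}(y).
\]
Being solvable, $R$ has a left-invariant mean $m$ on its bounded
continuous functions. The map $x\mapsto m(\phi_x)$ is a homomorphism into
$\RR$, and is at most $\log w(x)$. It is also bounded near the identity,
and is therefore continuous. So it belongs to $X$.

The set $X$ is closed, convex and pointwise bounded in the
finite-dimensional space of continuous homomorphisms $R\to\RR$, so it is
compact. It is invariant under conjugation by $G$. Indeed, if
$\alpha\in X$, $g\in G$ and $x\in R$, then, for all $n\ge1$,
\[
\alpha(gxg^{-1})=\frac1n\,\alpha(gx^ng^{-1})
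\le\log w(x)+\frac1n\log\bigl(w(g)w(g^{-1})\bigr),
\]
and we may let $n\to\infty$. Since $G$ acts linearly, it fixes the
centroid $\alpha_0$ of $X$, taken in the affine hull of $X$. Consequently
$(x,y)\mapsto e^{\alpha_0(x)}$ is a positive character of $R\rtimes S$.
The multiplication map $R\rtimes S\to G$ is a covering homomorphism with
finite kernel, and positive characters are trivial on finite subgroups.
We thus obtain a positive character $\chi$ of $G$ such that the
submultiplicative weight $w_1:=w/\chi$ satisfies $w_1\ge1$ on $R$.

Let $L:=G/R$, a connected semisimple Lie group with finite centre, and
define
\[
v(gR):=\inf_{x\in R}w_1(gx)\qquad(g\in G).
\]
Then $v$ is submultiplicative and bounded on compact subsets of $L$, and
$v(e)\ge1$. Write the Cartan decomposition as $L=K(\exp\mathfrak a)K$,
where $K$ is a compact subgroup, and put $M:=\sup_Kv$. Let
$k_1,\dots,k_d\in K$ represent the elements of the Weyl group. This group
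fixes no non-zero vector of $\mathfrak a$, so
\[
\prod_{j=1}^d k_jak_j^{-1}=e\qquad(a\in\exp\mathfrak a).
\]
Hence $1\le v(e)\le(M^2v(a))^d$, that is, $v(a)\ge M^{-2}$. If $y\in KaK$,
then $v(a)\le M^2v(y)$. It follows that $v\ge M^{-4}$ on $L$, and
therefore $w_1\ge M^{-4}$ on $G$, as required.
\end{proof}

\subsection{Algebras that act on $L^2(G)$}

When $p>1$ and $G$ is not amenable, an algebra $L^p(G,w)$ may act on
$L^2(G)$ without being contained in $L^1(G)$. The same method applies to
such algebras, and here no interpolation is needed.

\begin{theorem}\label{T:L2}
Suppose that $L^p(G,w)$ is an algebra, and that there is a constant $C$
such that
\[
\bigl\||f|*|\xi|\bigr\|_2\le C\|f\|_{p,w}\|\xi\|_2
\qquad(f\in L^p(G,w),~\xi\in L^2(G)).
\]
Then $L^p(G,w)$ is semisimple.
\end{theorem}

\begin{proof}
The hypothesis implies that the elements of $A:=L^p(G,w)$ are locally
integrable, and that left convolution defines a continuous injective
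homomorphism $\lambda$ from $A$ into the bounded operators on $L^2(G)$.
Let $f\in\rad A$ and $h\in D$. Applying Lemma~\ref{L:Liouville} to
$\lambda$ and the ideal $\rad A$, we get
\[
\|\lambda(h)\|^2=r\bigl(\lambda(h*h^*)\bigr)
=r\bigl(\lambda((h-f)*h^*)\bigr)\le\|\lambda(h-f)\|\,\|\lambda(h)\|.
\]
By dominated convergence, $D$ is dense in $A$. Letting $h\to f$ in $A$,
we conclude that $\lambda(f)=0$, and so $f=0$.
\end{proof}

By the theorems of Johnson \cite{Jo67} and of Johnson and Sinclair
\cite{JS68}, a semisimple Banach algebra has a unique complete algebra
norm up to equivalence, and every derivation of it into itself is
continuous. These conclusions therefore hold for all the algebras in
Corollary~\ref{C:main} and Theorems~\ref{T:Lie} and~\ref{T:L2}.

\subsection{What if the weight dominates no character?}\label{S:open}

The proof of Theorem~\ref{T:Lie} really does need the hypothesis on the
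centre. Let $G$ be the universal cover of $\mathrm{SL}_2(\RR)$. It acts on
$\RR$ by lifting the action on the projective line, identified with
$\RR/\ZZ$. Set
\[
w(g):=\exp\Bigl(\sup_{t\in\RR}\bigl(g(t)-t\bigr)\Bigr)\qquad(g\in G).
\]
This weight is continuous and submultiplicative, and it takes the value
$e^{-n}$ at the central element $t\mapsto t-n$. As $G$ is perfect, its
only positive character is $\chi=1$. So Corollary~\ref{C:main} does not
apply.

For weights of this kind, Theorem~\ref{T:main} still shows that a
non-zero element of the radical cannot be integrable. Our method does not
exclude non-integrable elements, because the proof of the separation lemma
requires them to belong to $A_s$ for $s$ near zero.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{AI tools declaration}

This article, including its proofs, was produced by an AI system.

\end{document}
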